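\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{The topological classification of 4-manifolds with $\pi_2\cong Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed 4-manifold with $\pi_2\cong Z$ and $\pi_1\not=1$ is known to be
homotopy equivalent to an $RP^2$-bundle space or to an $S^2$-orbifold
bundle space. We give complete invariants for topological $s$-cobordism
within each of these homotopy types. There are two classes for each
$RP^2$-bundle. For an $S^2$-orbifold bundle there are infinitely many if
the base has a cone point or an untwisted reflector curve, and otherwise
there is just one. We determine the values taken by the invariants when
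$\chi=0$ or the base has no cone points. When $\chi=0$ this gives the
complete classification up to homeomorphism.
\end{abstract}

\maketitle

Let $M$ be a closed 4-manifold with $\pi_2(M)\cong Z$, and let $u$ be the
action of $\pi=\pi_1(M)$ on $\pi_2(M)$. Hillman showed that $M$ has the
homotopy type of $CP^2$, of an $RP^2$-bundle over an aspherical surface,
or of an $S^2$-orbifold bundle over an aspherical 2-orbifold $B$, and that
each pair $(\pi,u)$ gives at most two homotopy types
\cite[Theorem 12]{Hi10}. Here we shall classify the manifolds within each
homotopy type. All manifolds and cobordisms are topological.

The answer is known if $\pi$ is torsion-free. There are two manifolds if
$\pi=1$ \cite{FQ}, and otherwise $M$ is $s$-cobordant to an $S^2$-bundle
space \cite{Hi02}. For groups with torsion the closest earlier work is in
\cite[Chapter 6]{Hi02} and \cite[\S10]{Hi10}, and concerns the case
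$\chi(M)=0$. There the structure sets are counted, bounded or shown to be
infinite, and it is shown that there are infinitely many homeomorphism
types if $\pi/\pi'$ is finite. The action of the self-equivalences on the
structure set is left undetermined. In particular, it is left open whether
infinitely many manifolds are homotopy equivalent to
$(RP^3\#RP^3)\times S^1$. Related classifications are known for
$RP^4\#RP^4$ \cite{JK06,BDK}, for quotients of $S^1\times S^3$ by free
involutions \cite{JK11}, for some quotients of $S^2\times S^2$ \cite{HH},
and for orientable 4-manifolds with infinite dihedral fundamental group
\cite{HKPR}. None of these has a surface group of finite index in $\pi$.

Our main result is Theorem 9, in \S8. The homotopy type of an
$RP^2$-bundle space contains exactly two $s$-cobordism classes, which are
distinguished by the Kirby-Siebenmann invariant $ks$. If $B$ is singular,
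with $k$ cone points and $m$ untwisted reflector curves, there is a
complete invariant with values in
\[
\Big(\FF_2^k\oplus Z^m\oplus\bigoplus_DU_D\Big)\Big/
\big(Aut(\pi,u)\times\{\pm1\}\big).
\]
Here $D$ runs through the conjugacy classes of maximal infinite dihedral
subgroups which contain a rotation, and $U_D$ is a known $UNil$ group.
Every value occurs if $\chi(M)=0$ or $k=0$. In all cases enough values
occur to show that the number of classes is infinite unless $k=m=0$.
When $\chi(M)=0$ we may replace $s$-cobordism by homeomorphism.
When $\chi(M)<0$ we do not know whether this replacement is possible, nor,
if also $k>0$, whether every value occurs.

In \S1 we describe the bundle spaces and define the group above, and in
\S2 we state what we need from surgery. In \S\S3--5 we compute the
algebraic structure group. The use of the Farrell-Jones conjecture to
isolate the dihedral subgroups follows \cite{CDK}. In \S\S6 and 7 we find
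the action of the self-equivalences. The point is that each of these may be
deformed so as to preserve fibres, and is then accounted for by one map of
$RP^2\times S^1$. The overall plan is that of \cite{BDK}. In \S9 we list the
results for $\chi=0$ and state the questions that remain.

\section{the bundle spaces}

Let $X$ be the euclidean or hyperbolic plane. Let $\pi$ act properly,
cocompactly and isometrically on $X$, and let $u:\pi\to\{\pm1\}$ be a
homomorphism with torsion-free kernel $\kappa$. Let $B=X/\pi$, with
underlying surface $|B|$, and let $\xi$ be an oriented euclidean 3-plane
bundle over $|B|$. Let $\widetilde M$ be the unit sphere bundle of the
pullback of $\xi$ to $X$. Then $\pi$ acts freely on $\widetilde M$ by
\[g(x,v)=(gx,u(g)v).\]
We shall call $M=\widetilde M/\pi$ a {\it bundle space}, and write $p$ for
the projections $M\to B$ and $\widetilde M\to X$. The orientation character
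$w$ of $M$ is the product of $u$ with the orientation character of the
action on $X$. Clearly $\chi(M)=0$ if and only if $X$ is euclidean.

These are the manifolds of \cite{Hi10}. The standard example there has
$\xi$ trivial, and Gluck reconstruction reglues $\xi$ along a small circle
by the generator of $\pi_1(SO(3))$. Thus Theorem 12 of \cite{Hi10} gives
the following statement: {\it every closed $4$-manifold with $\pi_2\cong Z$
and $\pi_1\not=1$ is homotopy equivalent to a bundle space.}
From now on $M$ denotes a bundle space, and $\widetilde M$ is oriented.

If $\pi$ is torsion-free then $p$ is an $S^2$-bundle. If the action on $X$
is not effective then $\pi=\kappa\times Z/2Z$ and $p$ is an $RP^2$-bundle.
In the remaining case we shall say that $B$ is {\it singular}. Its singular
locus $\Sigma$ then consists of $k$ cone points of order 2 and some
reflector curves, with no corners. The components of $\Sigma$ correspond
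to the conjugacy classes of involutions in $\pi$. These are rotations,
with $w=-1$, and reflections, with $w=1$.

If $C$ is a reflector curve then $p^{-1}(C)\cong RP^2\times S^1$. Its
fundamental group $V_C\cong Z/2Z\times Z$ is the centralizer of a
reflection. We say that $C$ is {\it untwisted} if $w$ is trivial on $V_C$,
and {\it twisted} otherwise. This agrees with \cite[\S2]{Hi10}. The number
of cone points and twisted curves together is even \cite[Lemma 2]{Hi10}.
If $C$ is untwisted let
\[Z_C=\mathrm{Ker}\big(L_5(V_C)\to L_5(V_C/\text{torsion})\big).\]
Since $L_5(Z/2Z)=0$ and $L_4(Z/2Z)\cong Z^2$, Shaneson's splitting
\cite[\S13A]{Wa} gives $Z_C\cong\mathrm{Ker}(L_4(Z/2Z)\to L_4(1))\cong Z$.

If $D\leq\pi$ is infinite dihedral let $U_D$ be the torsion subgroup of
$L_5(D,w)$. By \cite[\S1]{CD} this is Cappell's summand $UNil_5$, and
\[
U_D\cong\begin{cases}
(Z/2Z)^\infty\oplus(Z/4Z)^\infty&\text{if $D$ is generated by two rotations,}\\
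(Z/2Z)^\infty&\text{if by a rotation and a reflection,}\\
0&\text{if by two reflections.}
\end{cases}
\]
In the last case $UNil_4$ is also 0. If $D$ contains a rotation then it
preserves exactly one line in $X$, namely the line through the centres of
its rotations. The stabilizer of this line is the unique maximal infinite
dihedral subgroup containing $D$. Let $\mathcal D$ be a set of
representatives for the conjugacy classes of such maximal subgroups. The
{\it ends} of $D\in\mathcal D$ are the components of $\Sigma$ determined by
the two conjugacy classes of involutions in $D$. (They may coincide.)
We set
\[
A=\bigoplus_{\text{cone points}}\FF_2\ \oplus
\bigoplus_{C\text{ untwisted}}Z_C\ \oplus\bigoplus_{D\in\mathcal D}U_D.
\]

Let $Aut(\pi,u)$ be the group of automorphisms of $\pi$ which preserve $u$,
and let $\Gamma=Aut(\pi,u)\times\{\pm1\}$. An element
$(\phi,\varepsilon)$ of $\Gamma$ acts on $A$ as follows. It permutes the
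summands $\FF_2$ as $\phi$ permutes the conjugacy classes of rotations. If
$H$ is one of the groups $V_C$ or $D$, choose $g\in\pi$ so that the
conjugate $H'=c_g\phi(H)$ is again a chosen representative. The summand for
$H$ is then mapped to that for $H'$ by $\varepsilon w(g)(c_g\phi)_*$. This
does not depend on $g$, for $H'$ is its own normalizer, and conjugation by
$h\in H'$ acts on $L_*(H',w)$ as $w(h)$.

We shall say that a self-equivalence of $M$ has {\it type}
$(\phi,\varepsilon)\in\Gamma$ if it has a lift to $\widetilde M$ which is
$\phi$-equivariant and of degree $\varepsilon$.

\begin{lemma}
If $B$ is singular then each element of $\Gamma$ is the type of a
fibre-preserving homeomorphism of $M$.
\end{lemma}

\begin{proof}
Every automorphism $\phi$ of a cocompact plane group is induced by a
homeomorphism $\psi$ of $X$ \cite[Chapter 6]{ZVC}. The bundle $\xi$ is
classified by $w_2(\xi)$, which lies in a group of order at most 2. Hence
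the induced homeomorphism of $|B|$ is covered by an automorphism $\Psi$ of
$\xi$. If $u\phi=u$ the two maps $(x,v)\mapsto(\psi x,\pm\Psi v)$ are
$\phi$-equivariant, and they have opposite degrees.
\end{proof}

\section{surgery in dimension 4}

The nontrivial virtually cyclic subgroups of $\pi$ are isomorphic to
$Z/2Z$, $Z$, $Z/2Z\times Z$ or $D_\infty=Z/2Z*Z/2Z$, since $\kappa$ is
torsion-free and has index at most 2. For these groups $Wh$,
$\widetilde K_0$ and the negative $K$-groups vanish. (See
\cite[\S1]{CDK}.) As $\pi$ is a CAT(0)-group, its Farrell-Jones assembly
map is onto in $K$-theory in degrees $\leq1$, and is an isomorphism in
$L$-theory, with any orientation character \cite[Theorem B]{BL}. It follows
that the same $K$-groups vanish for $\pi$. Thus all our homotopy
equivalences are simple, and we may ignore decorations on $L$-groups.

Let $\LL$ be the 1-connective quadratic $L$-spectrum of $Z$. For a space
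$Y$ with an orientation character $w$ there is a natural exact sequence
\[
\dots\to H_n(Y;\LL)\to L_n(\pi_1(Y),w)\to\cS_n(Y)\to H_{n-1}(Y;\LL)\to\dots,
\]
in which homology is twisted by $w$ \cite{Ra92}. Let $W$ be a compact
4-manifold. A homotopy equivalence $g:N\to W$ which is a homeomorphism on
boundaries has a structure invariant $s(g)\in\cS_5(W)$. We shall use the
following standard facts. The first three hold for any fundamental group.
(See \cite[\S18]{Ra92}, and \cite[Theorem 2.3]{Ra09} with the remark that
follows it.)

\begin{enumerate}
\item[(S1)] The image of $s(g)$ in $H_4(W;\LL)\cong[W/\partial W,G/TOP]$ is
the normal invariant of $g$. If $g$ and $g'$ are joined by a normal
cobordism with obstruction $\theta$, then $s(g')-s(g)$ is the image of
$\theta$.

\item[(S2)] If $g$ restricts to homotopy equivalences $g_i$ over disjoint
codimension-0 submanifolds $W_i$, and is a homeomorphism elsewhere, then
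$s(g)$ is the sum of the images of the $s(g_i)$.

\item[(S3)] $s(fg)=s(f)+f_*s(g)$.

\item[(S4)] If $\pi_1(W)$ is virtually abelian then every element of
$\cS_5(W)$ is $s(g)$ for some $g$, and $s$-cobordisms on $W$ are products
\cite[7.1A and 11.3A]{FQ}.
\end{enumerate}

\begin{lemma}
Let $g_i:N_i\to M$ be homotopy equivalences, for $i=0,1$. Then $N_0$ and
$N_1$ are $s$-cobordant if and only if $s(g_1)=s(f)+f_*s(g_0)$ for some
self-equivalence $f$ of $M$.
\end{lemma}

\begin{proof}
Given an $s$-cobordism, extend $g_1$ over it. The restriction to $N_0$ is
homotopic to $fg_0$, for some $f$, and so the condition holds by (S1) and
(S3).

Conversely, suppose that $s(g_1)=s(fg_0)$. Then $fg_0$ and $g_1$ are
normally cobordant. The obstruction $\theta$ of a normal cobordism has
image 0 in $\cS_5(M)$, and so comes from $H_5(M;\LL)\cong H_5(N_1;\LL)$.
This is the group of normal invariants of $N_1\times I$ {\it rel} boundary.
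We may therefore adjoin a normal cobordism from $N_1$ to itself with
obstruction $-\theta$. Surgery on the interior of the resulting 5-manifold
gives an $s$-cobordism.
\end{proof}

\section{the fibres}

Let $P_+$ and $P_-$ denote $RP^2$ with the trivial and the nontrivial
character $w$, respectively. The fibre over a point of a reflector curve is
$P_+$. The fibre over a cone point, and the fibre of an $RP^2$-bundle, is
$P_-$.

\begin{lemma}
The structure groups of the fibres are as follows.
\[
\begin{array}{c|ccc}
&\cS_3&\cS_4&\cS_5\\ \hline
S^2&0&0&Z/2Z\\
P_+&0&Z&Z/2Z\\
P_-&0&Z/2Z&Z/2Z
\end{array}
\]
Moreover,
\begin{enumerate}
\item $\cS_4(P_+)=L_4(Z/2Z)/L_4(1)$;
\item if $W$ is a $D^2$-bundle over $RP^2$ with $w\not=1$ and $g:N\to W$ is
as in \S2, then $s(g)\not=0$ if and only if $ks(N)\not=0$;
\item the covering maps induce zero from $\cS_5(S^2)$ to $\cS_5(P_\pm)$.
\end{enumerate}
\end{lemma}

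\begin{proof}
Let $Y$ be one of the fibres. Then $H_2(Y;\LL)=Z/2Z$ and
$H_3(Y;\LL)=H_1(Y;\FF_2)$, and there is an exact sequence
\[0\to H_0(Y;Z^w)\to H_4(Y;\LL)\to H_2(Y;\FF_2)\to0.\]
For $n=2,3,4,5$ the groups $L_n(\pi_1(Y),w)$ are
\[
Z/2Z,\,0,\,Z,\,0;\qquad Z/2Z,\,Z/2Z,\,Z^2,\,0;\qquad Z/2Z,\,0,\,Z/2Z,\,0
\]
for $S^2$, $P_+$ and $P_-$, respectively. The assembly maps are known from
the classification of fake projective spaces \cite[\S\S13A, 13B, 14D]{Wa}.
They are bijective in degree 2 and onto in degree 3. In degree 4, for
$S^2$ and $P_+$, the image is the summand $L_4(1)$ and the kernel maps
isomorphically to $H_2(Y;\FF_2)$. For $P_-$ the map is onto, with kernel
$H_0(Y;Z^w)=Z/2Z$. This gives the table and (1).

It also shows that the nonzero element of $\cS_5(P_-)$ has the normal
invariant given by the generator of $\pi_4(G/TOP)$ on the top cell of $W$.
This changes $ks$, and (2) follows.

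The map $H_2(S^2;\FF_2)\to H_2(RP^2;\FF_2)$ is zero, which proves (3) for
$P_+$. By (S4) the generator of $\cS_5(S^2)$ is realized by some
$N\to S^2\times D^2$. Adjoining $S^2\times D^2$ to $N$ gives a homotopy
$S^2\times S^2$. This is spin and has signature 0, so $ks(N)=0$. Now embed
$S^2\times D^2$ as a neighbourhood of a regular fibre in the neighbourhood
of a fibre over a cone point, and apply (S2) and (2).
\end{proof}

\section{the dihedral subgroups}

Let $H^\pi_*$ be the equivariant homology theory of \cite{DL} with
$H_n^\pi(\pi/H)=L_n(H,w)$. For a free $\pi$-complex $\widetilde Y$ this is
the $w$-twisted periodic $L$-homology of $\widetilde Y/\pi$, and the map to
$H_n^\pi(pt)$ is the assembly map of surgery \cite{CDK}. The plane $X$ is a
classifying space $E_{fin}\pi$ for the family of finite subgroups. Let
$Q_n(\pi)=H_n^\pi(pt,X)$ be the relative group of the map $X\to pt$, and
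define $Q_n(V)$ likewise for subgroups $V$.

If $V\cong Z$ or $Z/2Z\times Z$ then $Q_*(V)=0$, by Shaneson's splitting.
If $V\cong D_\infty$ then $L_n(V,w)\to Q_n(V)$ is onto, and maps the
summand $UNil_n$ isomorphically, by Cappell's Mayer-Vietoris sequence
\cite{Ca}. In particular, $Q_4(V)=Q_5(V)=0$ for every infinite virtually
cyclic $V\leq\pi$ which contains no rotation of $X$ of order 2.

\begin{lemma}
The map $L_6(\pi,w)\to Q_6(\pi)$ is onto, and the composite
$\bigoplus_{D\in\mathcal D}U_D\to L_5(\pi,w)\to Q_5(\pi)$ is an
isomorphism. (If $B$ is not singular then $\mathcal D$ is empty.)
\end{lemma}

\begin{proof}
By the Farrell-Jones isomorphism we may replace $pt$ by the classifying
space for virtually cyclic subgroups. Let $c$ be a commensurability class
of infinite cyclic subgroups, with commensurator $N_c$. Let $\Lambda_c$ be
the space of lines in $X$ which are translated along themselves by some
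member of $c$. This is a point if $X$ is hyperbolic, and is a real line,
parametrizing a family of parallels, if $X$ is euclidean.

The stabilizers of points of $\Lambda_c$ in $N_c$ are virtually cyclic and
commensurable with the members of $c$. Every such subgroup of $N_c$, and
every finite subgroup, acts on $\Lambda_c$ through a finite group, and so
has contractible fixed set. Thus $\Lambda_c$ is a classifying space for
this family of subgroups of $N_c$. The pushout of L\"uck and Weiermann
\cite[Theorem 2.3]{LW} now gives
\[Q_n(\pi)\cong\bigoplus_cH_n^{N_c}(\Lambda_c,X).\]
The sum is over the $\pi$-orbits of classes $c$, and $X\to\Lambda_c$ is the
natural projection.

Give $\Lambda_c$ an equivariant cell structure. The preimage in $X$ of a
point with stabilizer $V$ is a model for $E_{fin}V$. Hence there is an
exact sequence
\[
\bigoplus_eQ_n(V_e)\to\bigoplus_vQ_n(V_v)\to H_n^{N_c}(\Lambda_c,X)
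\to\bigoplus_eQ_{n-1}(V_e),
\]
where $v$ and $e$ run through the orbits of vertices and edges. An edge
group $V_e$ acts trivially on $\Lambda_c$, whereas a rotation of order 2
reverses it. Therefore $Q_4(V_e)=Q_5(V_e)=0$. It follows that $Q_6(\pi)$ is
generated by the images of the groups $L_6(V_v,w)$, and that $Q_5(\pi)$ is
the direct sum of the groups $Q_5(V_v)$. Only the $V_v$ which contain a
rotation contribute to this sum. These are the members of $\mathcal D$,
each occurring once up to conjugacy.
\end{proof}

\section{the structure group}

Suppose that $B$ is singular. We identify the summand $\FF_2$ of $A$
belonging to a cone point with $\cS_5$ of the fibre over that point. The
summands $Z_C$ and $U_D$ map to $\cS_5(M)$ through $L_5(\pi,w)$. For each
reflector curve $C$, twisted or not, let $T_C\cong Z/2Z$ be $\cS_5$ of a
fibre over a point of $C$, and let $T=\bigoplus_CT_C$.

\begin{theorem}
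If $B$ is singular the natural map $T\oplus A\to\cS_5(M)$ is an
isomorphism. If $p$ is an $RP^2$-bundle then $\cS_5(M)$ has order at most
$2^{\beta+1}$, where $\beta=\dim H_1(|B|;\FF_2)$.
\end{theorem}

\begin{proof}
Triangulate $B$ with $\Sigma$ as a subcomplex. If $Y$ is a subcomplex, with
preimage $X_Y$ in $X$, let $\overline\cS_n(Y)$ be the $n$th homotopy group
of the cofibre of the map of spectra which induces
\[H_*(p^{-1}(Y);\LL)\to H_*^\pi(p^{-1}(X_Y))\to H_*^\pi(X_Y).\]
Composing further with the map to $H_*^\pi(pt)$ gives an exact sequence
\[
\cS_6(M)\to Q_6(\pi)\to\overline\cS_5(B)\to\cS_5(M)\to Q_5(\pi).
\]
By Lemma 4 the first map is onto, and the last is split by
$\bigoplus U_D$. Hence
\[\cS_5(M)\cong\overline\cS_5(B)\oplus\bigoplus_{D\in\mathcal D}U_D.\]

The filtration by skeleta gives a spectral sequence converging to
$\overline\cS_*(Y)$. Its term $E^1_{i,j}$ is the sum, over the $i$-cells of
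$Y$, of the groups $\cS_j$ of the fibres over their centres. Since
$i\leq2$, only the groups in Lemma 3 contribute in total degree 5. For an
$RP^2$-bundle they give $H_0(|B|;\FF_2)$ and $H_1(|B|;\FF_2)$, and the
bound follows.

Now let $B$ be singular, and let $Y=B$. The row $j=3$ is zero, and the row
$j=4$ involves only cells of $\Sigma$. In particular $E^1_{2,4}=0$, so no
higher differential affects total degree 5. By part (3) of Lemma 3 the row
$j=5$ is the direct sum of the mod 2 chain complexes of $\Sigma$ and of
$(|B|,\Sigma)$, and $H_0(|B|,\Sigma;\FF_2)=0$. Therefore
$\overline\cS_5(\Sigma)\cong\overline\cS_5(B)$.

A cone point contributes $\cS_5(P_-)=\FF_2$ to $\overline\cS_5(\Sigma)$.
A reflector curve $C$ contributes $\overline\cS_5(C)$, which is
$\cS_5(p^{-1}(C))$ because $Q_*(V_C)=0$. There is an exact sequence
\[0\to T_C\to\cS_5(p^{-1}(C))\to H_1(C;\cS_4(P_+))\to0,\]
in which the monodromy of the coefficients is given by $w$. If $C$ is
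twisted the last term is 0. If $C$ is untwisted it is
$L_4(Z/2Z)/L_4(1)$. As the splitting for products with $S^1$ is natural,
$Z_C$ maps isomorphically onto this quotient.
\end{proof}

We shall identify $\cS_5(M)$ with $T\oplus A$ henceforth.

\section{a self-equivalence of $RP^2\times S^1$}

Let $G$ be the monoid of degree-1 self-maps of $S^2$, and let $G^a$ be the
submonoid of maps which commute with the antipodal map $a$. Both are
connected and contain $SO(3)$. (For $G^a$ this is Hopf's theorem, applied
to sections of an $S^2$-bundle over $RP^2$. The relevant group
$H^2(RP^2;Z^-)\cong Z$ is detected by the degree.) It is classical that
$\pi_1(SO(3))\to\pi_1(G)$ is an isomorphism. A loop $\lambda$ in $G^a$
determines a fibre-preserving self-equivalence $h_\lambda$ of
$RP^2\times S^1$.

If $g:N\to Y$ is a homotopy equivalence of manifolds and $\Theta$ is a
locally flat torus in $Y$, let $c(g,\Theta)\in\FF_2$ be the Arf invariant
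of the normal map obtained by making $g$ transverse to $\Theta$. This
depends only on the normal invariant of $g$, and is 0 for homeomorphisms.
Self-equivalences like the one in the next lemma go back at least to
\cite{MS} and \cite{Ma}. We give the calculation in the form that we need.

\begin{lemma}
There is a loop $\lambda$ in $G^a$ such that $2[\lambda]=0$ in $\pi_1(G^a)$
and $c(h_\lambda,RP^1\times S^1)=1$.
\end{lemma}

\begin{proof}
Let $Y=RP^2\times S^1$ and $\Theta=RP^1\times S^1$. Let $\eta:S^3\to S^2$
be the Hopf map. Alter the projection $Y\to RP^2$ within a small ball
$\Delta$, disjoint from $\Theta$, by adding the composite of $\eta$ with
the covering $S^2\to RP^2$. The result is a loop of self-maps of $RP^2$
based at the identity, and this lifts to a loop $\lambda$ in $G^a$. Moving
$\Delta$ once around $RP^1$ reverses its orientation and replaces $\eta$ by
$a\eta\simeq\eta$. Hence $[\lambda]=-[\lambda]$.

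Let $h=h_\lambda$, and let $E\subset S^2$ be the equator covering $RP^1$.
Then $h^{-1}(\Theta)$ is the disjoint union of $\Theta$ and the Clifford
torus $K=\eta^{-1}(E)\subset\Delta$. Since $\pi_2(O)=0$, the identification
of $h^*TY$ with $TY$ outside $\Delta$ extends stably over $\Delta$. We use
this as bundle data. Give $\Theta$ its Lie framing. Then $c(h,\Theta)$ is
the Arf invariant of the induced stable framing of $K$.

Near $K$ the bundle $h^*TY$ is the sum of $\eta^*TS^2$ and a trivial line
bundle. As $\Delta$ is contractible, a stable framing of $TS^2$ pulls back
to the standard framing of $\Delta$, up to homotopy and orientation. This
gives $K$ the spin structure of an unknotted torus in $S^3$. Its quadratic
form $q_0$ vanishes on the meridian $\mu$ and on the longitude $\nu$.

The framing induced from $\Theta$ is obtained instead from the framing of
$TS^2|_E$ by the tangent and normal vectors to $E$. The two framings of
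$TS^2|_E$ differ by one full twist. Thus the induced quadratic form is
$q=q_0+\eta^*e$, where $e$ generates $H^1(E;\FF_2)$. Each of $\mu$ and
$\nu$ maps onto $E$ with degree $\pm1$. Hence $q(\mu)=q(\nu)=1$, and the
Arf invariant is 1.
\end{proof}

\section{self-equivalences of the bundle spaces}

\begin{theorem}
Suppose that $B$ is singular, and let $f$ be a self-equivalence of $M$ of
type $\gamma\in\Gamma$. Then $s(f)\in T$, and $f_*$ preserves $T$ and acts
on $A$ as $\gamma$. Conversely, every element of $T$ is $s(f)$ for some $f$
with $f_*=id$.
\end{theorem}

\begin{proof}
A fibre-preserving homeomorphism has $s=0$ and permutes the singular
fibres. It preserves $T$ and acts on $A$ through its type, by naturality.
By Lemma 1 and (S3) we may therefore assume that $f$ has a
$\pi$-equivariant lift $\tilde f$ of degree 1.

The maps $p\tilde f$ and $p$ from $\widetilde M$ to $X$ are equivariantly
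homotopic, along geodesics. Since $p$ is a fibre bundle and $\pi$ acts
freely on $\widetilde M$, this homotopy lifts equivariantly, cell by cell.
So we may assume that $p\tilde f=p$. Then $f$ is given by a family of
elements of $G$ parametrized by $B$, with values in $G^a$ over $\Sigma$.
It preserves each singular fibre, and induces the identity on
$L_5(\pi,w)$. Hence $f_*=id$, by Theorem 5.

Delete from $B$ a small open disc around each cone point, and a thin open
strip along all but a short arc of each reflector curve. What remains is a
suborbifold $B_1$ which deformation retracts, respecting strata, onto a
graph meeting $\Sigma$ only in vertices. As $G$ and $G^a$ are connected,
we may deform the family to the identity at the vertices. As
$\pi_1(SO(3))\to\pi_1(G)$ is onto, we may then deform it into $SO(3)$ along
the edges. Extending these deformations over $B$, we may assume that $f$
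is a homeomorphism over $B_1$.

The closure of the preimage of each deleted piece is a disc bundle $W$
over one singular fibre. By (S2), $s(f)$ is the sum of the images of the
$s(f|_W)$. If the fibre is over a cone point then $s(f|_W)=0$, by part (2)
of Lemma 3, since the domain is $W$ itself. If it is over a reflector curve
$C$ then $s(f|_W)\in T_C$. Thus $s(f)\in T$.

For the converse, let $\lambda$ be as in Lemma 6. Choose a loop $\rho$ in
$SO(3)$ so that the pointwise product $\lambda\rho$ is null-homotopic in
$G$. Take coordinates $(y,t)\in[0,1]^2$ on a strip along an arc of $C$,
with $y=0$ on $C$, and trivialize $\xi$ there. The null-homotopy gives a
map $[0,1]^2\to G$ which is $\lambda(t)\rho(t)$ for $y$ near 0, and is the
identity on the other three sides. This defines a self-equivalence $f_C$ of
$M$ which is the identity away from the preimage of the strip. Hence
$s(f_C)\in T_C$ and $f_{C*}=id$.

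The map $f_C$ is transverse to $p^{-1}(C)=RP^2\times S^1$, which is its own
preimage. The restriction is $h_\lambda h_\rho$, and $h_\rho$ is a
homeomorphism. Therefore $c(f_C,RP^1\times S^1)=1$, and $s(f_C)$ generates
$T_C$. By (S3), composites of the $f_C$ realize all of $T$.
\end{proof}

\section{the main result}

Let $B$ be singular and let $g:N\to M$ be a homotopy equivalence. We define
$\delta(N)\in A/\Gamma$ to be the orbit of the component of $s(g)$ in $A$.
This does not depend on $g$, by (S3) and Theorem 7.

When $\chi(M)<0$ we cannot apply (S4) to $M$, but we may apply it to
submanifolds. Given $\alpha\in A$, list each curve $C$ for which $\alpha$
has nonzero component in $Z_C$, and both ends of each $D$ for which it has
nonzero component in $U_D$. We shall say that $\alpha$ is {\it separated}
if no component of $\Sigma$ appears twice in this list.

\begin{lemma}
Every separated element $\alpha\in A$ is $s(g)$ for some homotopy
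equivalence $g:N\to M$.
\end{lemma}

\begin{proof}
Apply (S4) to regular neighbourhoods of the submanifolds $p^{-1}(C)$ for
which the component in $Z_C$ is nonzero. This gives $g_1:M_1\to M$ such
that $s(g_1)$ is the part of $\alpha$ in $\bigoplus Z_C$. Choose one fibre
$RP^2$ over each of the other components of $\Sigma$. Small neighbourhoods
of these fibres lie unchanged in $M_1$.

For each $D$ involved in $\alpha$, join the neighbourhoods at the two ends
of $D$ by a 1-handle in $M_1$. We may choose its core so that the
fundamental group of the union $W_D$ maps isomorphically onto $D$. By
general position the $W_D$ may be taken disjoint from each other and from
the remaining neighbourhoods.

Now apply (S4) to each $W_D$, to realize the component of $\alpha$ in $U_D$
together with its components at the cone points among the ends of $D$.
Realize the components at the other cone points in their own
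neighbourhoods. This gives $g_2:N\to M_1$ with $s(g_1g_2)=\alpha$, by (S2)
and (S3).
\end{proof}

\begin{theorem}
Let $N$ be a closed $4$-manifold with $\pi_2(N)\cong Z$ and
$\pi=\pi_1(N)\not=1$, and let $M$ be a bundle space homotopy equivalent to
$N$, with base $B$.
\begin{enumerate}
\item If $\pi$ is torsion-free then $N$ is $s$-cobordant to $M$.

\item If $\pi\cong\kappa\times Z/2Z$ then the homotopy type of $M$ contains
exactly two $s$-cobordism classes, which are distinguished by $ks$.

\item If $B$ is singular and $N'\simeq M$ is another closed $4$-manifold,
then $N$ and $N'$ are $s$-cobordant if and only if $\delta(N)=\delta(N')$.
If $\chi(M)=0$ or $B$ has no cone points then every element of $A/\Gamma$
is a value of $\delta$.

\item If $B$ is singular, but has no cone point and no untwisted reflector
curve, then $N$ is $s$-cobordant to $M$. If it has either, the homotopy
type of $M$ contains infinitely many $s$-cobordism classes.
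\end{enumerate}
If $\chi(M)=0$ then $s$-cobordism may be replaced by homeomorphism
throughout.
\end{theorem}

\begin{proof}
Part (1) is known; see \cite[Chapter 6]{Hi02} and \cite[\S1]{Hi10}.

In (2), give the surface $|B|$ a cell structure with one vertex, edges
$e_1,\dots,e_\beta$ and one 2-cell, and trivialize $\xi$ over the
1-skeleton. For $b\in\FF_2^\beta$ define a map from the 1-skeleton to $G^a$
which is $\lambda$ on $e_i$ if $b_i=1$, and is constant otherwise. Each edge
occurs twice in the boundary of the 2-cell. Since $\pi_1(G^a)$ is abelian
and $2[\lambda]=0$, the boundary loop is null-homotopic. Changing the
trivialization conjugates this loop pointwise by a loop in $SO(3)$, which
does not alter its class. Thus we obtain a fibre-preserving
self-equivalence $f_b$ of $M$. Let $\Theta_i=RP^1\times e_i$. Then
$c(f_b,\Theta_i)=b_i$ for all $i$, by Lemma 6.

By Lemma 3 and (S4) we may alter $M$ over a disc in the 2-cell to obtain a
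homotopy equivalence $g:M^*\to M$ with $ks(M^*)\not=0$. Again
$c(f_bg,\Theta_i)=b_i$. The $2^{\beta+1}$ maps $f_b$ and $f_bg$ have
distinct normal invariants. By Theorem 5 their structure invariants
exhaust $\cS_5(M)$. Hence $N$ is $s$-cobordant to $M$ or to $M^*$, by
Lemma 2. These two are not $s$-cobordant, since $ks$ is a cobordism
invariant.

Suppose now that $B$ is singular. By Lemma 1 and Theorem 7, the orbits of
the self-equivalences acting on $T\oplus A$ by $z\mapsto s(f)+f_*z$ are
exactly the sets $T\times\Gamma\alpha$. The first assertion of (3) follows
from Lemma 2. If $\chi(M)=0$ then $\pi$ is virtually abelian, and all of
$A$ is realized, by (S4). If there are no cone points then $\mathcal D$ is
empty, so every element of $A$ is separated and Lemma 8 applies.

If there are no cone points and no untwisted curves then $A=0$. If $C$ is
untwisted then every element of $Z_C$ is realized, and $\Gamma$ acts on
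$\bigoplus Z_C$ by signed permutations. This gives infinitely many classes.

Finally, suppose that there is a cone point, with rotation $x$. By the
parity condition of \S1, $\Sigma$ has another component. Let $y$ be an
involution belonging to it. Then $\langle x,y\rangle$ is infinite dihedral,
and after conjugation lies in some $D\in\mathcal D$. Since $x$ and $y$ are
not conjugate in $\pi$ they represent the two classes of involutions in
$D$, and so the ends of $D$ are distinct. Thus every element of the
infinite group $U_D$ is realized, by Lemma 8. Since $Out(D)$ has order 2
and inner automorphisms act by signs, each orbit of $\Gamma$ meets $U_D$ in
at most four elements. This proves (4).

The last assertion follows from (S4).
\end{proof}

\begin{cor}[A]
If $B$ is singular then $ks(N)$ is the sum of the coordinates of
$\delta(N)$ at the cone points.
\end{cor}

\begin{proof}
By Theorem 7 we may choose $g:N\to M$ with $s(g)\in A$. The summands $Z_C$
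and $U_D$ come from $L_5(\pi,w)$, and so do not affect the normal
invariant. Each nonzero coordinate at a cone point contributes the
generator of $\pi_4(G/TOP)$ on the top cell.
\end{proof}

When there are no cone points the orbits are easily described. This covers
all the orientable manifolds for which $\pi$ has torsion.

\begin{cor}[B]
Suppose that $B$ is singular, with no cone points and with $m$ untwisted
reflector curves. Let $B_0$ be the complement of an open collar of
$\Sigma$. If $u$ is trivial on $\pi_1(B_0)$, the $s$-cobordism classes in
the homotopy type of $M$ correspond to unordered $m$-tuples of integers, up
to a simultaneous change of sign. Otherwise they correspond to unordered
$m$-tuples of non-negative integers.
\end{cor}

\begin{proof}
We have $A=\bigoplus Z_C$. A generator for the image of $Z_C$ in
$\cS_5(M)$ is determined by an orientation of $C$ and an orientation of a
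neighbourhood of $p^{-1}(C)$, and it changes sign with either. Using the
normal direction towards $C$, we see that it is determined by an
orientation of the fibres over the adjacent boundary curve of $B_0$. By
Lemma 1, $\Gamma$ acts by the signed permutations which record the effect
of fibre-preserving homeomorphisms on these curves and orientations. If $u$
is trivial on $\pi_1(B_0)$ we may orient all the fibres over $B_0$
coherently, and then the signs must all agree.

Conversely, cap off the untwisted boundary curves of $B_0$ with discs. The
double cover determined by $u$ extends over the capped surface. There is an
isotopy of this surface, fixed on its boundary, which permutes the discs in
any given way and moves them along paths in any given homotopy classes. The
isotopy lifts to the double cover. As $|B|$ has boundary, $\xi$ is trivial,
and so the final map determines a fibre-preserving homeomorphism of $M$.
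This transports the orientations of the fibres along the chosen paths. Thus
all permutations occur, and if $u$ is nontrivial on $\pi_1(B_0)$ so do all
choices of signs.
\end{proof}

\section{the euclidean case, and two questions}

There are 23 homotopy types of closed 4-manifolds with $\pi_2\cong Z$ and
$\chi=0$ \cite[\S9]{Hi10}. In the notation of that paper, $\mathbb A$ and
$\mathbb Mb$ are the annulus and the M\"obius band with reflector boundary.
Theorem 9 and Corollary B give the homeomorphism types within each
homotopy type, as follows. Here $U=\bigoplus_{D\in\mathcal D}U_D$.
\[
\begin{array}{l|c|l}
\text{bundle or base}&\text{homotopy types}&\text{homeomorphism types in each}\\ \hline
S^2\text{-bundles}&10&\text{one}\\
RP^2\text{-bundles}&4&\text{two}\\
\mathbb A,\text{ twisted}&1&\text{one}\\
\mathbb A,\text{ untwisted}&1&\text{unordered pairs of integers, up to }\pm\\
\mathbb Mb&2&\text{non-negative integers}\\
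S(2,2,2,2)&2&(\FF_2^4\oplus U)/\Gamma\\
P(2,2)&2&(\FF_2^2\oplus U)/\Gamma\\
\mathbb D(2,2)&1&(\FF_2^2\oplus Z\oplus U)/\Gamma
\end{array}
\]
Thus fifteen of the homotopy types contain nineteen manifolds between
them, and each of the other eight contains infinitely many. The fourth line
is the homotopy type of $(RP^3\#RP^3)\times S^1$. This line and the next
settle the cases left open in \cite[\S10]{Hi10}.

When $\chi(M)<0$ two questions remain. Are the $s$-cobordisms of Theorem 9
products? If $B$ has cone points, is $\delta$ onto? The fibre over a cone
point has self-intersection 1 mod 2 \cite[\S8]{Hi10}. Hence the
submanifolds $W_D$ of Lemma 8 cannot be made disjoint when two of them end
at the same cone point, and our construction stops there. The general
theorems of \cite{FQ} would answer both questions if $\pi$ were a good
group. However $\pi$ contains a free group of rank 2, and according to the
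recent preprint \cite{Op} no such group is good.

\end{document}
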